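\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Cov}{{\mathbb C}{\rm ov}}
\newcommand{\n}{{\bs n}}
\newcommand{\dd}{{\rm d}}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Workload correlation under heavy-tailed Markov additive input]
{The correlation function of a queue\\ with heavy-tailed Markov additive input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(t)$ be the correlation at lag $t$ of the stationary workload of a queue. For spectrally one-sided L\'evy input the decay of $r(\cdot)$ is known, and is governed by long busy periods. For light-tailed Markov additive input, examples show that the background process can take over. A long-standing question is whether the workload inherits long-range dependence from its input.

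\noindent
We answer this question for Markov additive input with spectrally two-sided L\'evy components, modulated by sessions of regularly varying duration. The covariance of the workload is asymptotically the sum of two explicit terms. One copies the covariance of the background process, and the other is produced by the cheapest set of sessions that overloads the queue. Either term can dominate. For M/G/$\infty$ fluid input with Hurst parameter $H$, in which $k$ long sessions are needed for overload and $k(1-H)>1$, the workload has Hurst parameter $\max\{H,\,2-k(1-H)\}$. A queue can therefore have strictly longer memory than its input. We also expand the joint law of the workload at two distant times in total variation, and deduce that a finite buffer removes this amplification. Further special cases are on-off sources, two-sided L\'evy input with heavy upward jumps, and an input with uncorrelated increments whose workload is long-range dependent.
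\end{abstract}

\maketitle

\section{Introduction}

Take a single-server queue in stationarity, write $(Q_t)_{t\in{\mathbb R}}$ for its workload, and put
\[c(t):=\Cov(Q_0,Q_t),\qquad r(t):=c(t)/c(0).\]
The speed at which $r(t)$ vanishes determines how long the queue remembers congestion, and how accurate a time average of the workload is. This paper studies how that speed is determined by the input.

Most of what is known concerns input with independent increments. Ott \cite{OTT} analyzed the M/G/1 queue. Es-Saghouani and Mandjes \cite{EM} found the Laplace transform of $r(\cdot)$ for spectrally positive L\'evy input, and derived its light-tailed and heavy-tailed asymptotics. Glynn and Mandjes \cite{GM} treated the spectrally negative case. Carpio \cite{CA} showed that heavy-tailed service times can make waiting times long-range dependent. In all these models the correlation is carried by a single long busy period.

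Berkelmans, Cichocka and Mandjes \cite{BCM} proved that $r(\cdot)$ is non-negative, non-increasing and convex for every L\'evy input, with finite or infinite buffer; see \cite{KM} for an extension to monotone Markov processes. They also computed the transform of $r(\cdot)$ for spectrally one-sided Markov additive processes ({\sc map}s) with finitely many background states. Their examples exhibit a second source of correlation, namely the memory of the background process.

This leaves two questions.
\begin{itemize}
\item[$\circ$] What happens when the input has long memory? Whether the workload then inherits the correlation structure of the input is the central question of \cite{EMG}. For fractional Brownian input an affirmative answer was conjectured in \cite[Conjecture 7.1]{MNG}, and the question is one of the open problems in \cite{DM}. The standard non-Gaussian models are M/G/$\infty$ input and superposed on-off sources. For these the tail of $Q_0$ is known \cite{BZ,ZBM}, but we are not aware of any asymptotics for $r(\cdot)$.

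\item[$\circ$] What can be said when the input jumps in both directions? The known asymptotics come from explicit transforms, which are not available in that case.
\end{itemize}

We address both questions in the heavy-tailed regime, without using transforms. Our input is a {\sc map} with two-sided L\'evy components, whose background process counts the active sessions in a number of infinite-server systems. Theorem~\ref{T1} shows that $c(t)$ is asymptotically the sum of a background term and an overload term, and identifies the constants in both.

The result is easiest to state for M/G/$\infty$ fluid input. Let $p(t)$ be the covariance function of the number of active sessions, regularly varying of index $-\beta$. Suppose that $k$ permanently active sessions give the queue a positive drift, while $k-1$ leave it stable. If $k\beta>2$, which makes the variance of the workload finite, then
\begin{equation}\label{intro}
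c(t)\sim a^2\,p(t)+b\,t^2p(t)^k .
\end{equation}
Here $a$ is the increase of the mean workload caused by one permanent session, and $b$ is an explicit integral over fluid paths. If $(k-1)\beta>2$, the workload inherits the decay of its input exactly. If $(k-1)\beta<2$, its correlation decays at a strictly smaller power, so that the inheritance principle is false in general.

Theorem~\ref{T2} expands the joint law of $(Q_0,Q_t)$ in total variation. To first order only the background term appears there. Consequently a finite buffer restores inheritance.

Some ingredients are borrowed. The minimization problem that selects the overloading sessions, and the associated fluid paths, come from the tail analysis of Zwart, Borst and Mandjes \cite{ZBM} and Borst and Zwart \cite{BZ}. Separating long from short sessions goes back at least to \cite{RS}. The form of the first term in (\ref{intro}) is suggested by the chaos expansion of Poisson functionals \cite{LP}, although we do not use that expansion.

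Section~\ref{S2} introduces the model, Sections~\ref{S3} and~\ref{S4} prove the two theorems, and Section~\ref{S5} treats examples.

\section{Heavy-tailed input: model and preliminaries}\label{S2}

\subsection{Model and notation}
The input is built from the following ingredients.
\begin{itemize}
\item[$\circ$] There are classes $0,1,\ldots,d$. Class $i$ has an arrival rate $\lambda_i>0$ and a generic size $W_i>0$. The tail $\PP(W_i>x)$ is regularly varying of index $-\alpha_i<-1$, and we put $\beta_i:=\alpha_i-1$. Class $0$ may be left out and $d$ may be $0$, but at least one class is present.

\item[$\circ$] Let $\eta$ be a Poisson process of {\it atoms} $(i,s,w)$ with intensity $\lambda_i\,\dd s\,\PP(W_i\in\dd w)$, where $s\in{\mathbb R}$. An atom of class $i\geqslant1$ is a {\it session}, active during $[s,s+w)$. An atom of class $0$ is an upward {\it jump} of size $w$ at time $s$. An atom {\it meets} an interval if it is active, or occurs, at some time in that interval. The background state $J_t\in{\mathbb Z}_+^d$ counts the sessions of each class that are active at time $t$.

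\item[$\circ$] For each ${\bs j}\in{\mathbb Z}_+^d$ let $Y^{\bs j}$ be a L\'evy process with finite mean $\varphi({\bs j}):=\E\,Y^{\bs j}_1$. These processes are independent of each other and of $\eta$. With $|{\bs j}|$ the sum of the coordinates, we assume that for some $\ell\geqslant1$ and all small $\theta>0$
\begin{equation}\label{ass}
|\varphi({\bs j}+{\bs e}_i)-\varphi({\bs j})|\leqslant \ell,\qquad
\log\E\,{\rm e}^{\theta(Y_1^{\bs j}-\varphi({\bs j}))}\leqslant(1+|{\bs j}|)\,\psi(\theta),
\end{equation}
where $\psi(\theta)/\theta\to0$ as $\theta\downarrow0$. No monotonicity in ${\bs j}$ is required, and the downward jumps may be heavy-tailed.
\end{itemize}
The net input in $(u,v]$ and the stationary workload are
\[X(u,v]:=\sum_{\bs j}\int_{(u,v]}1_{\{J_s={\bs j}\}}\,\dd Y^{\bs j}_s+\sum_{(0,s,w)\in\eta:\ u<s\leqslant v}w,\qquad Q_t:=\sup_{u\leqslant t}X(u,t].\]
Thus $X$ is a {\sc map}, once $J_t$ is supplemented with the residual session lengths. We write $X^\omega$ for the input obtained when $\eta$ is replaced by another configuration $\omega$. A configuration may contain {\it permanent} sessions, which are active at all times. By $\eta_h$ we denote the atoms of $\eta$ of size at most $h$, with $\eta_\infty=\eta$. The workload in the presence of one additional permanent session of class $i$ is denoted by $Q^{(i)}_t$.

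Define
\[p_i(t):=\lambda_i\,\E(W_i-t)^+\sim\lambda_i\,t\,\PP(W_i>t)/\beta_i .\]
This function is regularly varying of index $-\beta_i$. For $i\geqslant1$ it is the covariance function of the $i$-th coordinate of $J$. We use Karamata's theorem and Potter's bounds \cite{BGT} freely.

The {\it type} $\n=(n_0,\ldots,n_d)$ of a finite configuration lists its number of atoms in each class. The {\it cost} of $\n$ is $\langle{\bs\beta},\n\rangle:=\sum_i\beta_in_i$, and we put $p^{\n}(t):=\prod_ip_i(t)^{n_i}$ and $\n!:=\prod_in_i!$. If $n_0=0$, then the mean drift of the input with $\n$ additional permanent sessions is
\[\mu(\n):=\E\,\varphi\big(J_0+(n_1,\ldots,n_d)\big)+\lambda_0\,\E\,W_0,\]
the last term being absent if class $0$ is. If $n_0\geqslant1$ we set $\mu(\n):=\infty$. We assume throughout that the queue is stable, that is, $\mu({\bs 0})<0$.

Call $\n$ {\it safe} if $\mu(\n')<0$ for all $\n'\leqslant\n$, and {\it unsafe} otherwise. Let $B$ be the smallest cost of an unsafe type, let ${\mathscr N}$ be the finite set of unsafe types of cost $B$, and put
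\[P(t):=\sum_{\n\in{\mathscr N}}p^{\n}(t).\]
If all types are safe, then $B:=\infty$ and $P:=0$. Each $\n\in{\mathscr N}$ has $\mu(\n)\geqslant0$, and all its proper subtypes are safe.

\subsection{Objectives and preliminary results}
Our aim is to express the asymptotics of $c(t)$ in terms of the $p_i(t)$. The constants involve a fluid model. For a finite configuration $\zeta$, let $\n^\zeta(s)$ be the type of its sessions that are active at time $s$. Define
\[x^\zeta(u,v]:=\int_u^v\mu(\n^\zeta(s))\,\dd s+\sum_{(0,s,w)\in\zeta:\ u<s\leqslant v}w,\qquad q_v(\zeta):=\sup_{u\leqslant v}x^\zeta(u,v].\]
On the atoms of class $i$ we introduce the measure
\[\nu_i(\dd s,\dd w):=\alpha_i\beta_i\,w^{-\alpha_i-1}\,\dd s\,\dd w,\]
and we write $\nu^{\n}:=\bigotimes_i\nu_i^{\otimes n_i}$. For $i\geqslant1$, the sessions that cover $[0,1]$ have $\nu_i$-measure $1$.

These measures describe the long atoms. Fix $\varepsilon>0$ and $u<v$. Take the atoms of $\eta$ of size larger than $\varepsilon t$ that meet $[ut,vt]$, and divide their coordinates $(s,w)$ by $t$. For class $i$, the intensity of the resulting Poisson process, divided by $p_i(t)$, converges weakly to the restriction of $\nu_i$ to the atoms of size larger than $\varepsilon$ that meet $[u,v]$. This restriction is a finite measure. Hence, as $t\to\infty$:
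\begin{itemize}
\item[(S1)] the probability that these atoms have type at least $\n$ is $O(p^{\n}(t))$;
\item[(S2)] their law on the event that the type equals $\n$, divided by $p^{\n}(t)$, converges weakly to the corresponding restriction of $\nu^{\n}/\n!$.
\end{itemize}

The first lemma says that, once the long atoms are given, the input stays close to the fluid model. It is proved in the appendix.

\begin{lemma}\label{L1}
Let $\kappa>0$ and $n_\star\in{\mathbb N}$. There are $c_0>0$ and $h_0$ such that the following holds, uniformly over deterministic configurations $\xi$ of at most $n_\star$ atoms. Put $D_s:=X^{\xi+\eta_h}(-s,0]-x^\xi(-s,0]$.

{\rm (i)} For every $\varepsilon\in(0,1]$ there is a $C_\varepsilon$ such that, whenever $h_0\leqslant h\leqslant\varepsilon x$,
\[\PP\Big(\sup_{0\leqslant s\leqslant x}D_s>\kappa x\Big)\leqslant C_\varepsilon\,x^{-c_0/\varepsilon}.\]

{\rm (ii)} As $x\to\infty$, $\PP(|D_s|>\kappa x)\to0$, uniformly in $s\in[0,x]$ and $h\in[h_0,x]$.
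\end{lemma}

The second lemma bounds both the size of the workload and the length of the past on which it depends. For a given input let
\[Z_v:=\max\big\{Q_v,\ \sup\{s\geqslant0:X(v-s,v]\geqslant0\}\big\}.\]
On the event $\{Z_v\leqslant x\}$ we have $Q_v=\sup_{0\leqslant s\leqslant x}X(v-s,v]\leqslant x$.

We fix the exponent $A:=4+\max_i\beta_i$ and write $\beta_{\min}:=\min_i\beta_i$. For a safe type $\n$, let $B_{\n}$ be the smallest cost of a type ${\bs k}$ for which $\n+{\bs k}$ is unsafe. Let $P_{\n}(t)$ be the sum of $p^{\bs k}(t)$ over the minimizers, with $B_{\n}:=\infty$ and $P_{\n}:=0$ if there are none. Then $P_{\bs 0}=P$, and
\begin{equation}\label{Bn}
B_{\n}\geqslant\beta_{\min},\qquad \langle{\bs\beta},\n\rangle+B_{\n}\geqslant B .
\end{equation}

\begin{lemma}\label{L2}
There are $\varepsilon\in(0,\frac12)$, $h_0$ and $C$ with the following property. Let $\xi$ be a deterministic configuration whose type $\n$ is safe and has cost at most $A$, and let $h\in[h_0,\infty]$. For the input $X^{\xi+\eta_h}$, all $v$, and all $x\geqslant1$,
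\[\PP(Z_v>x)\leqslant C\big(P_{\n}(x)+x^{-A}\big).\]
If $h\leqslant\varepsilon x$, then $\PP(Z_v>x)\leqslant Cx^{-A}$.
\end{lemma}

{\it Proof}: By shifting $\xi$ we may take $v=0$, and by enlarging $C$ we may take $x$ large. Choose $\delta>0$ such that $\mu\leqslant-\delta$ on the finitely many safe types of cost at most $2A$. Apply Lemma~\ref{L1} with $\kappa:=\min\{1,\delta/4\}$ and $n_\star:=\lceil 2A/\beta_{\min}\rceil$, and choose $\varepsilon<\frac12$ with $c_0/\varepsilon\geqslant A$.

For $y\geqslant x$, let $\xi_y$ consist of the atoms of $\eta_h$ that are larger than $\varepsilon y$ and meet $[-y,0]$, and let ${\bs k}$ be its type. Call $y$ {\it good} if $\n+{\bs k}$ is safe, $\langle{\bs\beta},{\bs k}\rangle\leqslant A$, and
\begin{equation}\label{good}
X^{\xi+\eta_h}(-s,0]\leqslant-\delta s+\kappa y\qquad\mbox{for all }s\in[0,y].
\end{equation}
The types ${\bs k}$ that violate one of the first two requirements form an increasing set with finitely many minimal elements. By (S1) they have probability $O(P_{\n}(y)+y^{-A})$. If $h\leqslant\varepsilon x$ they do not occur, because $\xi_y$ is empty.

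Now condition on a $\xi_y$ that satisfies the first two requirements. Then $x^{\xi+\xi_y}(-s,0]\leqslant-\delta s$. The atoms of size at most $\min\{h,\varepsilon y\}$ are independent of $\xi_y$. By Lemma~\ref{L1}(i), the inequality (\ref{good}) therefore fails with probability $O(y^{-A})$.

Suppose that all $y=2^jx$, $j\geqslant0$, are good. Using (\ref{good}) for $s\in[y/2,y]$ shows that the input in $(-s,0]$ is negative for all $s\geqslant x/2$. Using it with $y=x$ then gives $Q_0\leqslant x$. Hence $Z_0\leqslant x$. Summing the failure probabilities over $j$ proves both claims. \hfill$\Box$

\section{Heavy-tailed input: decay of the correlation function}\label{S3}

Let $I:=\{i:\beta_i\leqslant B-2\}$. This set never contains class $0$, since $B\leqslant\beta_0$. Define
\[a_i:=\E\,Q_0^{(i)}-\E\,Q_0\quad(i\in I),\qquad
b_{\n}:=\frac1{\n!}\int q_0(\zeta)\,q_1(\zeta)\,\nu^{\n}(\dd\zeta)\quad(\n\in{\mathscr N}),\]
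and
\[R(t):=\sum_{i\in I}p_i(t)+t^2P(t).\]
For $i\notin I$ we have $p_i(t)=o(t^2P(t))$. Hence $p_i(t)=O(R(t))$ for every class, and $t^{2-A}=o(R(t))$. We can now state our main theorem.

\begin{theorem}\label{T1}
Suppose that $B>2$. Then $\E\,Q_0^2$ and the constants $a_i$ and $b_{\n}$ are finite, and $b_{\n}>0$ if and only if $\mu(\n)>0$. As $t\to\infty$,
\begin{equation}\label{main}
c(t)=\sum_{i\in I}a_i^2\,p_i(t)+t^2\sum_{\n\in{\mathscr N}}b_{\n}\,p^{\n}(t)+o(R(t)).
\end{equation}
In particular, if $a_i\neq0$ for $i\in I$ and $\mu(\n)\neq0$ for $\n\in{\mathscr N}$, then $r(\cdot)$ is eventually positive and is regularly varying of index $-\min\{\beta_{\min},B-2\}$.
\end{theorem}

{\it Proof}: (A)~We begin with the constants. Put $\bar P(x):=P(x)+x^{-A}$. This function is regularly varying of index $-B'$, where $B':=\min\{B,A\}>2$, and $t^2\bar P(t)=O(R(t))$. Lemma~\ref{L2}, with $\xi$ empty and $h=\infty$, gives
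\begin{equation}\label{mom}
\E(Z_0;Z_0>x)=O(x\bar P(x)),\qquad \E(Z_0^2;Z_0>x)=O(x^2\bar P(x)).
\end{equation}
In particular $\E\,Q_0^2<\infty$. For $i\in I$ the type ${\bs e}_i$ is safe, and $B_{{\bs e}_i}\geqslant2$ by (\ref{Bn}). Lemma~\ref{L2} therefore also gives $\E\,Q_0^{(i)}<\infty$.

Let $\n\in{\mathscr N}$. If $\mu(\n)=0$, the fluid workload vanishes and $b_{\n}=0$. If $\n={\bs e}_0$, then $b_{\n}$ is the positive and finite integral (\ref{blevy}) below.

In the remaining case $0<\mu(\n)<\infty$. Sessions that all cover $[-1,1]$ give $q_0q_1>0$, so $b_{\n}>0$. The fluid workload increases only on the interval $[u,v)$ on which all sessions are active, and elsewhere its drift is bounded above by a negative constant. Hence $q_0q_1>0$ forces $u<0$ and $v-u\geqslant\theta(1-u)$, for a constant $\theta>0$. Moreover $q_0,q_1\leqslant\mu(\n)(1-u)$. If the session that starts at $u$ has class $i$, it contributes a measure $O((1-u)^{-\beta_i-1})\,\dd u$. Each other session, of class $l$ say, covers $[u,u+\theta(1-u)]$ and contributes $O((1-u)^{-\beta_l})$. Thus $b_{\n}$ is at most a constant times $\int_{-\infty}^0(1-u)^{1-B}\,\dd u<\infty$.

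(B)~Next we truncate the workload. Fix $M\geqslant3$ and put
\[U:=\min\Big\{Mt,\sup_{0\leqslant s\leqslant Mt}X(-s,0]\Big\},\qquad
V:=\min\Big\{Mt,\sup_{0\leqslant s\leqslant Mt}X(t-s,t]\Big\}.\]
The errors $\Delta_0:=Q_0-U$ and $\Delta_t:=Q_t-V$ satisfy $0\leqslant\Delta_v\leqslant Z_v1_{\{Z_v>Mt\}}$, and
\[c(t)-\Cov(U,V)=\Cov(Q_t,\Delta_0)+\Cov(U,\Delta_t).\]
Both terms on the right have the form $\Cov(G,\Delta)$, with $0\leqslant G\leqslant Z$ and $Z$ distributed as $Z_0$. Since $G\leqslant t+Z1_{\{Z>t\}}$, the Cauchy--Schwarz inequality gives
\[|\Cov(G,\Delta)|\leqslant(t+\E Z)\,\E\Delta+\big(\E(Z^2;Z>t)\;\E\Delta^2\big)^{1/2}.\]
By (\ref{mom}) there is thus a constant $C$, not depending on $M$, such that
\begin{equation}\label{trunc}
\limsup_{t\to\infty}\frac{|c(t)-\Cov(U,V)|}{R(t)}\leqslant C\,M^{1-B'/2}.
\end{equation}
From here on, constants may depend on $M$.

(C)~We now condition on the long atoms. With $\varepsilon$ as in Lemma~\ref{L2}, put $\varepsilon_M:=\min\{\varepsilon/2,1/M\}$ and $h:=\varepsilon_Mt$. Let $\xi$ consist of the atoms of $\eta$ that are larger than $h$ and meet $[-Mt,t]$. On this interval the input equals $X^{\xi+\eta_h}$, and $\eta_h$ is independent of $\xi$.

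Write $f(\xi):=\E(U\,|\,\xi)$ and $g(\xi):=\E(V\,|\,\xi)$, and let $f_0$ and $g_0$ be the values of these functions at the empty configuration. By Lemma~\ref{L2}, $f_0$ and $g_0$ are bounded in $t$. We have
\begin{equation}\label{dec}
\Cov(U,V)=\sum_{\n}T_{\n}-(\E U-f_0)(\E V-g_0),
\end{equation}
where
\[T_{\n}:=\E\big((U-f_0)(V-g_0);\ \xi\mbox{ has type }\n\big).\]
By (S1), the types of cost larger than $A$ have total probability $O(t^{-A})$. Since $0\leqslant U,V\leqslant Mt$, they contribute $O(t^{2-A})=o(R(t))$. Finitely many types remain.

(D)~Let $\n$ be safe. We first show that, given $\xi$, the variables $U$ and $V$ are nearly independent. Define $V'$ as $V$, but with the supremum restricted to $s\leqslant t/2$. Given $\xi$, the variable $U$ depends only on the L\'evy increments and on the atoms of $\eta_h$ that start up to time $0$. As $h<t/2$, the variable $V'$ depends only on those after time $0$. So $U$ and $V'$ are conditionally independent.

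Moreover $V=V'$ unless $Z_t>t/2$ for the input $X^{\xi+\eta_h}$. By the last claim of Lemma~\ref{L2}, this event has conditional probability $O(t^{-A})$. Hence $\Cov(U,V\,|\,\xi)=O(t^{2-A})$, and
\begin{equation}\label{safe}
T_{\n}=\E\big((f(\xi)-f_0)(g(\xi)-g_0);\ \xi\mbox{ has type }\n\big)+o(R(t)).
\end{equation}
In particular $T_{\bs 0}=o(R(t))$.

Let $\n\neq{\bs 0}$. We have $f(\xi)\leqslant\E(\min\{Z_0,Mt\}\,|\,\xi)$, and similarly for $g(\xi)$. If $B_{\n}>1$, then Lemma~\ref{L2} shows that $f(\xi)$ and $g(\xi)$ are bounded. If $B_{\n}\leqslant1$, it shows that they are $O(t^{1-B_{\n}+\gamma})$ for every $\gamma>0$. In the latter case (\ref{Bn}) gives, for small $\gamma$,
\[p^{\n}(t)\,t^{2-2B_{\n}+2\gamma}=O\big(t^{2-B-\beta_{\min}+3\gamma}\big)=o(R(t)).\]
In both cases, therefore,
\begin{equation}\label{sq}
\E\big((f(\xi)-f_0)^2+(g(\xi)-g_0)^2;\ \xi\mbox{ has type }\n\big)=O(p^{\n}(t))+o(R(t)).
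\end{equation}
It follows that $T_{\n}=o(R(t))$, unless $\n={\bs e}_i$ for some $i\in I$.

Let $\n={\bs e}_i$ with $i\in I$. Consider single sessions $\xi=(i,ts_t,tw_t)$ with $(s_t,w_t)\to(s,w)$, where $s$ and $s+w$ differ from $0$ and $1$. We claim that
\begin{equation}\label{loc}
f(\xi)\to\begin{cases}\E\,Q_0^{(i)}&\mbox{if }s<0<s+w,\\ \E\,Q_0&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed, for fixed $x\leqslant Mt$, the variable $U$ differs from $\min\{x,\sup_{0\leqslant u\leqslant x}X(-u,0]\}$ by at most $Z_01_{\{Z_0>x\}}$. Since $B_{{\bs e}_i}\geqslant2$, Lemma~\ref{L2} shows that the mean of this error tends to $0$ as $x\to\infty$, uniformly in $t$ and $\xi$. The same bound holds for $Q_0$ and for $Q_0^{(i)}$. On the fixed interval $[-x,0]$, with probability tending to $1$, the configuration $\xi+\eta_h$ acts as $\eta$ plus a permanent session in the first case, and as $\eta$ in the second. This proves (\ref{loc}).

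The same argument applies to $g(\xi)$, with time $1$ in place of time $0$, and it shows that $f_0,g_0\to\E\,Q_0$. The integrand in (\ref{safe}) is thus bounded, and it converges to $a_i^2$ if $s<0$ and $s+w>1$, and to $0$ otherwise. The sessions with $s<0$ and $s+w>1$ have $\nu_i$-measure $1$, so (S2) yields
\begin{equation}\label{first}
T_{{\bs e}_i}=a_i^2\,p_i(t)+o(R(t)).
\end{equation}

(E)~Let $\n$ be unsafe. Then $T_{\n}=O(t^2p^{\n}(t))$, which is $o(R(t))$ unless $\n\in{\mathscr N}$. For $\n\in{\mathscr N}$ put
\[q_v^M(\zeta):=\min\Big\{M,\sup_{0\leqslant s\leqslant M}x^\zeta(v-s,v]\Big\},\]
and let $\xi/t$ denote the rescaled configuration. Given $\xi$, and uniformly in $\xi$,
\[U/t-q_0^M(\xi/t)\to0,\qquad V/t-q_1^M(\xi/t)\to0\]
in probability. The upper bounds follow from Lemma~\ref{L1}(i) with $x=Mt$, $\varepsilon=1$ and arbitrary $\kappa$. The lower bounds follow from Lemma~\ref{L1}(ii), applied at a point where the fluid supremum is nearly attained.

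All these variables are bounded by $M$, and $q_0^Mq_1^M$ is continuous $\nu^{\n}$-almost everywhere. By (S2),
\begin{equation}\label{second}
T_{\n}=b^M_{\n}\,t^2p^{\n}(t)+o(R(t)),\qquad b_{\n}^M:=\frac1{\n!}\int q_0^Mq_1^M\,\dd\nu^{\n}.
\end{equation}
Here the integral is over the configurations all of whose atoms are larger than $\varepsilon_M$ and meet $[-M,1]$. If $q_0>0$, then all atoms start before time $0$. Monotone convergence therefore gives $b^M_{\n}\uparrow b_{\n}$ as $M\to\infty$. (If $B>A$, the types in ${\mathscr N}$ were discarded in part (C). Their terms in (\ref{main}) are then $o(R(t))$ as well.)

(F)~It remains to bound the last term in (\ref{dec}). By the Cauchy--Schwarz inequality,
\[(\E U-f_0)^2\leqslant\PP(\xi\neq\emptyset)\;\E(f(\xi)-f_0)^2 .\]
The first factor tends to $0$. The second is $O(R(t))$: for the safe types of cost at most $A$ this follows from (\ref{sq}), and all other types together contribute $O(t^2\bar P(t))$. The same holds for $V$, so the last term in (\ref{dec}) is $o(R(t))$.

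Combining (\ref{trunc}), (\ref{dec}), (\ref{first}) and (\ref{second}), we obtain
\[\limsup_{t\to\infty}\frac1{R(t)}\Big|c(t)-\sum_{i\in I}a_i^2p_i(t)-t^2\sum_{\n\in{\mathscr N}}b_{\n}p^{\n}(t)\Big|
\leqslant CM^{1-B'/2}+\sum_{\n\in{\mathscr N}}(b_{\n}-b_{\n}^M).\]
Letting $M\to\infty$ proves (\ref{main}). \hfill$\Box$

\begin{remark}{\em
The two sums in (\ref{main}) describe different events. In the first, one session is active at both times $0$ and $t$. The queue remains stable and forgets its past many times in between, but at both times its mean is shifted by $a_i$. In the second, one busy period contains both times, and both workloads are of order $t$.

If the coefficient of the dominant term vanishes, then (\ref{main}) gives only an upper bound. This can happen at a critical load, where $\mu(\n)=0$ for some $\n\in{\mathscr N}$, or when $a_i=0$. We do not determine the exact order in those cases. \hfill$\diamond$}
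\end{remark}

\section{Heavy-tailed input: joint law and finite buffers}\label{S4}

We now ask how far $Q_0$ and $Q_t$ are from being independent. In this section class $0$ is absent, no condition is imposed on $B$, and the buffer has size $K\in(0,\infty]$.

For $K<\infty$ the workload is reflected at $0$ and at $K$. Trajectories driven by the same input are then ordered. They all coalesce during any interval with $|X(u,v]|>K$, because either the highest one reaches $0$ or the lowest one reaches $K$. If the mean drift is non-zero, this defines the stationary workload by starting in the remote past.

Let $\pi$ and $\pi_i$ be the laws of $Q_0$ and $Q_0^{(i)}$. Put $p(t):=\sum_ip_i(t)$, and let $\|\cdot\|$ be the total variation norm.

\begin{theorem}\label{T2}
Suppose that, for all $i$, we have $\mu({\bs e}_i)<0$ if $K=\infty$, and $\mu({\bs e}_i)\neq0$ if $K<\infty$. Then, as $t\to\infty$,
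\[\Big\|\,\PP\big((Q_0,Q_t)\in\cdot\,\big)-\pi\otimes\pi-\sum_{i=1}^dp_i(t)\,(\pi_i-\pi)\otimes(\pi_i-\pi)\Big\|=o(p(t)).\]
In particular, if $K<\infty$, then
\[c(t)=\sum_{i=1}^d\big(\E\,Q_0^{(i)}-\E\,Q_0\big)^2p_i(t)+o(p(t)).\]
\end{theorem}

{\it Proof}: Let $U$ be the workload at time $0$ of the queue started empty at time $-t/2$. Let $V$ be the workload at time $t$ of the queue started empty at time $t/2$. Put $h:=\varepsilon t/2$, with $\varepsilon$ as in Lemma~\ref{L2}, and let $\xi$ consist of the sessions longer than $h$ that meet $[-t/2,t]$. By (S1), $\xi$ contains two or more sessions with probability $O(p(t)^2)$.

(A)~We show that $\PP(U\neq Q_0)=o(p(t))$; the same then holds for $\PP(V\neq Q_t)$. If $K=\infty$, this probability is at most $\PP(Z_0>t/2)=O(P(t)+t^{-A})$. This is $o(p(t))$, because every unsafe type has at least two atoms.

Let $K<\infty$. Given that $\xi$ is empty, (\ref{good}) with $y=t/2$ gives $X(-t/2,0]<-K$ outside an event of probability $O(t^{-A})$. Suppose next that $\xi$ is a single session whose rescaled endpoints converge to non-zero limits. For small $\theta>0$, the fluid drift on $[-\theta t,0]$ is then a non-zero constant. By Lemma~\ref{L1}(ii), $|X(-\theta t,0]|>K$ with probability tending to $1$. In view of (S2), single sessions contribute $o(p(t))$.

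(B)~By part (A) it suffices to expand the law of $(U,V)$ minus the product of its marginals. As in part (D) of the previous proof, $U$ and $V$ are independent given $\xi$. Denote their conditional laws by $\sigma_\xi$ and $\sigma'_\xi$. The signed measure to be expanded equals
\[\E\big((\sigma_\xi-\sigma_\emptyset)\otimes(\sigma'_\xi-\sigma'_\emptyset)\big)-\E(\sigma_\xi-\sigma_\emptyset)\otimes\E(\sigma'_\xi-\sigma'_\emptyset).\]
The second term has norm $O(p(t)^2)$. Up to an error of the same order, only single sessions contribute to the first.

Let $\xi$ be a single session of class $i$, converging after rescaling as in (\ref{loc}). For fixed $x$, the input on $[-x,0]$ agrees, with probability tending to $1$, with the input that drives $Q^{(i)}$ if the session covers time $0$, and with the input that drives $Q$ otherwise. Starting the queue empty at time $-x$ changes the workload at time $0$ with a probability that tends to $0$ when first $t\to\infty$ and then $x\to\infty$. For $K=\infty$ this follows from Lemma~\ref{L2}. For $K<\infty$ it follows from coalescence, since $X(-x,0]/x$ converges in probability to a non-zero drift, by (S1) and Lemma~\ref{L1}(ii).

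Hence $\sigma_\xi$ converges in total variation to $\pi_i$ in the first case, and to $\pi$ in the second. The same holds for $\sigma'_\xi$ at time $t$, and $\sigma_\emptyset,\sigma'_\emptyset\to\pi$. Integrating by means of (S2) gives the expansion. For $K<\infty$ the workload is bounded, so the formula for $c(t)$ follows. \hfill$\Box$

\section{Heavy-tailed input: examples}\label{S5}

\subsection{M/G/$\infty$ fluid input}
Take a single class of sessions, and drop the class index. Each session generates fluid at rate $\varrho$, and the service rate is $\varrho_0$. Thus $Y^j$ is the deterministic drift $\varphi(j)=\varrho j-\varrho_0$, and the input rate has covariance function $\varrho^2p(t)$. With $\delta:=\varrho_0-\varrho\lambda\,\E W>0$ we have $\mu(n)=n\varrho-\delta$.

Suppose that $(k-1)\varrho<\delta<k\varrho$, so that $B=k\beta$. The constant $a$ is the mean workload at service rate $\varrho_0-\varrho$ minus the mean workload at service rate $\varrho_0$, and is positive.

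To compute $b$, let the last of the $k$ sessions start at time $-s$ and have length $w_1$. Let $w_2,\ldots,w_k$ be the residual lengths of the other sessions at that moment. Under $\nu$, each residual length has density $\beta w^{-\alpha}$. Hence
\[b=\frac{\alpha\beta^k}{(k-1)!}\int_0^\infty\!\!\int_{(0,\infty)^k}G_{\bs w}(s)\,G_{\bs w}(s+1)\;w_1^{-\alpha-1}\prod_{j=2}^kw_j^{-\alpha}\;\dd{\bs w}\,\dd s,\]
where $G_{\bs w}(s):=\big(\varrho\sum_{j}\min\{w_j,s\}-\delta s\big)^+$. Theorem~\ref{T1} now gives the following.

\begin{corollary}\label{C1}
If $(k-1)\varrho<\delta<k\varrho$ and $k\beta>2$, then
\[c(t)\sim\begin{cases}
a^2\,p(t)&\mbox{if }(k-1)\beta>2,\\[1mm]
a^2\,p(t)+b\,t^2p(t)^k&\mbox{if }(k-1)\beta=2,\\[1mm]
b\,t^2p(t)^k&\mbox{if }(k-1)\beta<2.
\end{cases}\]
\end{corollary}

For $\beta<1$ the input is long-range dependent, with Hurst parameter $H=1-\beta/2$. By Corollary~\ref{C1}, the variance of $\int_0^TQ_t\,\dd t$ is then regularly varying of index $2H_Q$, where
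\[H_Q=\max\{H,\;2-k(1-H)\}.\]
Unless $2/\beta$ is an integer, the case $(k-1)\beta<2<k\beta$ occurs for exactly one $k$, namely $k=\lceil2/\beta\rceil$. It corresponds to an interval of service rates of length $\varrho$.

For instance, let $\alpha=1.6$, so that the input covariance has index $-0.6$. The workload covariance has index $-0.4$ if $k=4$, and index $-0.6$ if $k\geqslant5$. For $\alpha=2.2$ and $k=2$ the input covariance is integrable, whereas the workload covariance has index $-0.4$.

\begin{remark}{\em
By Theorem~\ref{T2}, for $k\geqslant2$ the total variation distance between the law of $(Q_0,Q_t)$ and $\pi\otimes\pi$ is of order $p(t)$. In the last case of Corollary~\ref{C1} this is much smaller than $r(t)$. The correlation then overstates the dependence, because it is produced by rare and very large workloads. For every finite buffer, $c(t)=O(p(t))$. \hfill$\diamond$}
\end{remark}

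\begin{remark}{\em
M/G/$\infty$ input approaches fractional Brownian motion when the sessions are numerous and individually small \cite{MRRS}. In that regime $k$ is large and the first case of Corollary~\ref{C1} applies. This agrees with the conjecture in \cite{MNG}, but does not prove it. \hfill$\diamond$}
\end{remark}

\subsection{On-off sources}
Let $Y^{\bs j}$ be the drift $\varphi({\bs j})=\sum_i\varrho_i1_{\{j_i>0\}}-\varrho_0$. This describes $d$ independent on-off sources. The off-periods of source $i$ are exponential, and its on-periods are the busy periods of the $i$-th infinite-server system.

A permanent session keeps its source on. Hence $B$ is the minimum of $\sum_{i\in S}\beta_i$ over the sets $S$ of sources that, when permanently on, make the drift non-negative. This is the minimization problem of \cite{ZBM}. If the total peak rate exceeds $\varrho_0$, then $a_i>0$ for $i\in I$. If moreover $B>2$ and the load is not critical, then $r(\cdot)$ is regularly varying of index $-\min\{\beta_{\min},B-2\}$.

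\subsection{Spectrally two-sided L\'evy input}
Let $X$ be a L\'evy process with mean $-\delta\in(-\infty,0)$ and L\'evy measure $\Pi$. Suppose that $\bar\Pi(x):=\Pi((x,\infty))$ is regularly varying of index $-\alpha<-3$.

Take $d=0$, and let class $0$ consist of the jumps larger than $1$. The remaining L\'evy process has a finite mean and bounded upward jumps, so it satisfies (\ref{ass}). The set $I$ is empty, ${\mathscr N}=\{{\bs e}_0\}$, and
\begin{equation}\label{blevy}
b_{{\bs e}_0}=\int_0^\infty\!\!\int_0^\infty(w-\delta s)^+(w-\delta s-\delta)^+\,\alpha(\alpha-1)\,w^{-\alpha-1}\,\dd w\,\dd s=\frac{(\alpha-1)\,\delta^{2-\alpha}}{(\alpha-2)(\alpha-3)}.
\end{equation}
We obtain the two-sided extension of the heavy-tailed result in \cite{EM}.

\begin{corollary}
Under these assumptions, whatever the downward jumps are,
\[c(t)\sim\frac{\delta^2\,t^3\,\bar\Pi(\delta t)}{(\alpha-2)(\alpha-3)}.\]
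\end{corollary}

\subsection{An input with uncorrelated increments}
Take a single class of sessions, and let $Y^j$ be a Brownian motion with drift $-\delta$ and variance $1+j$. The increments of $X$ over disjoint intervals are uncorrelated. All types are safe, so $B=\infty$.

In distribution, a permanent session adds an independent standard Brownian motion to the input. Let $\tau>0$ be the first point at which $s\mapsto X(-s,0]$ attains its supremum, and let $N$ be an independent standard normal variable. Then
\[\E\,Q_0^{(1)}\geqslant\E\,(Q_0+\sqrt\tau N)^+>\E\,Q_0 .\]
Hence $c(t)\sim a^2p(t)$ with $a>0$. For $\beta<1$ the workload is long-range dependent, although its input has the covariance function of a Brownian motion.

\section*{Appendix}

{\it Proof of Lemma~\ref{L1}}: We use the following inequality of Wu \cite[Prop.~3.1]{WU}. Let $F$ be an integrable functional of a Poisson process with intensity $\Lambda$, and let $\nabla_zF$ be the change in $F$ caused by adding the atom $z$. If $|\nabla_zF|\leqslant L$ and $\int(\nabla_zF)^2\,\Lambda(\dd z)\leqslant\Sigma$ for constants $L$ and $\Sigma$, then for $y>0$
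\begin{equation}\label{wu}
\PP(F-\E F>y)\leqslant\exp\Big(-\frac{y}{2L}\log\Big(1+\frac{Ly}{\Sigma}\Big)\Big).
\end{equation}
Jumps in $\xi$ cancel in $D_s$, so we may assume that $\xi$ consists of sessions. Let $J$ be the background process of $\xi+\eta_h$. Write $X^{\xi+\eta_h}(-s,0]=H_s+S_s$, where $H_s$ is $\int_{-s}^0\varphi(J_u)\,\dd u$ plus the sum of the class-$0$ jumps in $(-s,0]$. Given $\eta_h$, the process $S$ has centered independent increments.

By (\ref{ass}), removing the atoms larger than $h$ changes the mean drift by at most $\ell\sum_i\lambda_i\,\E(W_i;W_i>h)$. We can therefore choose $h_0\geqslant1$ such that, for $h\geqslant h_0$ and $s\leqslant x$,
\begin{equation}\label{mean}
|\E H_s-x^\xi(-s,0]|\leqslant\kappa x/10 .
\end{equation}
Divide $[-x,0]$ into $m$ cells of equal length. Let $G_j$ be the integral of $1+|\varphi({\bs 0})|+\ell|J_u|$ over the $j$-th cell, plus the class-$0$ jumps in that cell. Choose $m$, depending only on $\kappa$, $n_\star$ and the model, so large that $\E G_j\leqslant\kappa x/10$ and that $x^\xi$ varies by at most $\kappa x/10$ over each cell.

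Let $F$ be any of the functionals $\pm H_s$ and $G_j$. Adding an atom of size $w$ changes $F$ by at most $\ell w$, and only if the atom meets $[-x,0]$. Fix $\gamma\in(0,\min\{1,\beta_{\min}\})$. For $h\leqslant\varepsilon x$ we may take $L=\ell\varepsilon x$ in (\ref{wu}), and
\[\int(\nabla_zF)^2\,\Lambda(\dd z)\leqslant2\ell^2x\sum_i\lambda_i\,\E(W_i^2;W_i\leqslant x)\leqslant 2\ell^2x^{2-\gamma}\sum_i\lambda_i\,\E W_i^{1+\gamma}=:\Sigma .\]
Consequently, with $c_0:=\kappa\gamma/(20\ell)$,
\begin{equation}\label{conc}
\PP(F-\E F>\kappa x/10)\leqslant C_\varepsilon\,x^{-c_0/\varepsilon}.
\end{equation}
Apply (\ref{conc}) to $H_s$ at the grid points and to the $G_j$. Within a cell, $H$ increases by at most $G_j$. Together with (\ref{mean}), this shows that, outside an event of probability $O(x^{-c_0/\varepsilon})$,
\[\sup_{0\leqslant s\leqslant x}\big(H_s-x^\xi(-s,0]\big)\leqslant\kappa x/2,\qquad
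G:=\int_{-x}^0(1+|J_u|)\,\dd u\leqslant m\kappa x/5 .\]

By (\ref{ass}), $\E({\rm e}^{\theta S_s}\,|\,\eta_h)\leqslant{\rm e}^{\psi(\theta)G}$ for $s\leqslant x$. On $\{G\leqslant m\kappa x/5\}$, Doob's inequality therefore gives
\[\PP\Big(\sup_{0\leqslant s\leqslant x}S_s>\kappa x/2\,\Big|\,\eta_h\Big)\leqslant\exp\big(-\theta\kappa x/2+\psi(\theta)\,m\kappa x/5\big).\]
For small $\theta$ this is exponentially small in $x$, which proves (i).

For (ii), the estimates (\ref{mean}) and (\ref{conc}), with $\varepsilon=1$, control $|H_s-x^\xi(-s,0]|$. Since ${\rm e}^{\theta S_s^+}\leqslant1+{\rm e}^{\theta S_s}$, Jensen's inequality gives $\theta\,\E S_s^+\leqslant\log2+\psi(\theta)\,\E G$. As $S_s$ is centered,
\[\frac{\E|S_s|}{x}\leqslant\frac{2\log2}{\theta x}+\frac{2\psi(\theta)}{\theta}\,\frac{\E G}{x}.\]
The ratio $\E G/x$ is bounded. Letting $x\to\infty$ and then $\theta\downarrow0$ proves (ii). \hfill$\Box$

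\end{document}
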